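\documentclass{article}
\usepackage{fullpage,amsmath,amssymb}

\newcommand{\zs}{\mathbb{Z}}
\newcommand{\qs}{\mathbb{Q}}
\newcommand{\rs}{\mathbb{R}}
\newcommand{\cs}{\mathbb{C}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\cqfd}{\hfill$\Box$\medbreak}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{\bf A product identity for walks on the slit plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bousquet-M\'elou and Schaeffer found the generating function $S(x,y;t)$ of
lattice walks that leave the origin and never come back to the half-line
$\{(k,0):k\le 0\}$, and showed that it is algebraic. We give a short proof of
their theorem, for all the sets of steps they consider. It rests on one
observation: the product $S(x,1;t)S(x,-1;t)$ is the square of the series that
counts the walks ending on the $x$-axis. This is seen by summing a geometric
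series. Both the closed form and the algebraicity follow, without the kernel
method, the enumeration of any auxiliary family of walks, or Puiseux series.

We then use the same identity to shorten the proof that walks with a given
endpoint have an algebraic generating function.
\end{abstract}

\section{Introduction}

A simple random walk started at $(0,1)$ first meets the half-line
${\cal H}=\{(k,0):k\le0\}$ at its tip with probability $1/2$. Kenyon's request
for an easy proof of this fact, and two conjectures that Roques made in
response, led Bousquet-M\'elou and Schaeffer~\cite{BMS} to count {\em walks on
the slit plane}. These are the walks $(w_0,\ldots,w_n)$, with steps in a fixed
finite set $A\subset\zs^2$, such that $w_0=(0,0)$ and
$w_1,\ldots,w_n\notin{\cal H}$. Let $a_{i,j}(n)$ be the number of those with
$w_n=(i,j)$, and write
$$
S(x,y)=\sum_{n,i,j}a_{i,j}(n)\,x^iy^jt^n=\sum_{j\in\zs}S_j(x)\,y^j .
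$$
The main result of~\cite{BMS}, their Theorem~4, applies when $A$ is symmetric
about the $x$-axis and no step changes the ordinate by more than one. It
expresses the {\em complete generating function\/} $S$ through the factors of
an explicit Laurent polynomial $\delta(x)$, and states that $S$ is algebraic.

In this paper, we derive this theorem from the identity
\begin{equation}\label{product}
S(x,1)\,S(x,-1)=S_0(x)^2 ,
\end{equation}
which can be proved before any of its terms is known. The entire proof is
contained in Sections~\ref{sec-product}--\ref{sec-alg}, and quotes no earlier
result.

The original argument applies the kernel method to a second functional
equation. The shortest proofs that we know of are the two later ones of
Bousquet-M\'elou~\cite{BM}. One uses a functional equation, and the other a
factorization of walks, which Xin~\cite{Xin} has placed in the framework of
Gessel~\cite{Gessel}. Both express $S$, for any set $A$, in terms of {\em
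bilateral\/} walks, that is, unconstrained walks ending on the $x$-axis. Three
further ingredients then lead to the theorem. Bilateral walks are counted,
which gives $\delta^{-1/2}$. A factorization lemma, proved with formal
logarithms, splits this series. Finally, the factors are shown to be algebraic
by expanding the roots of $\delta$ as Puiseux series and sorting them by
valuation (see \cite[Lemma~3]{BMS}, and \cite[Section~4.4]{BMM} for a later
account).

We need none of these three ingredients. Identity~\eqref{product} turns the
basic functional equation of~\cite{BMS} into a factorization of $\delta$
itself. The factors thus come from the walks, and do not have to be
constructed. A look at the exponents shows that they are polynomials in $x$,
and they are algebraic because they divide $\delta$. Unlike the general
formulas of~\cite{BM}, this approach says nothing about steps of height two or
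more.

Several of our tools are borrowed. Decomposing a walk at its last visit to a
level is classical, and the resulting formula~\eqref{geometric} appears
in~\cite{BMS} as a consequence of the main theorem. The idea that walks
provide the factors of a Laurent series is that of Gessel~\cite{Gessel}, and
is used in~\cite{BM,Xin}. Bounding exponents from both sides is the formal
counterpart of the appeal to Liouville's theorem in the Wiener--Hopf
method~\cite{Noble}. What seems to be new is the use of~\eqref{product} as a
starting point, and the direct route to algebraicity that it opens.

Section~\ref{sec-complete} gives the proof, along with the explicit results
for the ordinary and diagonal square lattices. Section~\ref{sec-endpoint},
which is not needed for the main theorem, deals with walks ending at a given
point. We do not revisit the probabilistic part of~\cite{BMS}.

\bigskip
\noindent{\bf Notations.} We write $\bx=1/x$ and $\by=1/y$. Our generating
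functions are formal power series in $t$, a variable that we usually omit.
Their coefficients are Laurent polynomials in $x$ and $y$, so that $y$ may be
set to $\pm1$. If $\mathbb L$ is a commutative $\qs$-algebra, a series of
$1+t\,\mathbb L[[t]]$ has an inverse and a unique square root in
$1+t\,\mathbb L[[t]]$, and the symbol $\sqrt{\phantom{x}}$ denotes this root.
The field of formal Laurent series in $t$ over a field $\mathbb F$ is denoted
$\mathbb F((t))$. Finally, $a(n)=\sum_{i,j}a_{i,j}(n)$.

\section{The complete generating function}\label{sec-complete}

\subsection{The ordinary square lattice}

We begin with two special cases, which are Theorems~1 and~2 of~\cite{BMS}.
All proofs are gathered in Section~\ref{sec-proofs}.

\begin{Theorem}\label{th-square}
For $A=\{(\pm1,0),(0,\pm1)\}$, we have
$$
S(x,y)=\frac{\left(1-2t(1+\bx)+\sqrt{1-4t}\right)^{1/2}
\left(1+2t(1-\bx)+\sqrt{1+4t}\right)^{1/2}}{2\,(1-t(x+\bx+y+\by))},
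$$
which has degree $8$ over $\qs(x,y,t)$. In particular,
$$
S(1,1)=\frac{(1+\sqrt{1+4t})^{1/2}(1+\sqrt{1-4t})^{1/2}}{2\,(1-4t)^{3/4}}
\qquad\hbox{and}\qquad
a(n)\sim\frac{\sqrt{1+\sqrt2}}{2\,\Gamma(3/4)}\,4^nn^{-1/4}.
$$
\end{Theorem}

\subsection{The diagonal square lattice}

\begin{Theorem}\label{th-diag}
For $A=\{-1,1\}^2$, we have
$$
S(x,y)=\frac{\left(1-8t^2(1+\bx^2)+\sqrt{1-16t^2}\right)^{1/2}}
{\sqrt2\,(1-t(x+\bx)(y+\by))},
$$
which has degree $4$ over $\qs(x,y,t)$. In particular,
$$
S(1,1)=\frac{(1+4t)^{1/4}(1+\sqrt{1-16t^2})^{1/2}}{\sqrt2\,(1-4t)^{3/4}}
\qquad\hbox{and}\qquad
a(n)\sim\frac{4^nn^{-1/4}}{2^{1/4}\,\Gamma(3/4)}.
$$
\end{Theorem}

\subsection{The general theorem}

Let now $A$ be any finite subset of $\zs^2$ with the following properties.
\begin{enumerate}
\item {\bf Symmetry}: $A$ is invariant under $(i,j)\mapsto(i,-j)$.
\item {\bf Small height variations}: $A\subset\zs\times\{-1,0,1\}$.
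\end{enumerate}
Put $A_j(x)=\sum_{i:\,(i,j)\in A}x^i$, and define
$$
K(x,y)=1-t\sum_{(i,j)\in A}x^iy^j=1-tA_0(x)-t(y+\by)A_1(x),
$$
$$
\delta(x)=K(x,1)K(x,-1)=(1-tA_0(x))^2-4t^2A_1(x)^2 .
$$
A {\em canonical factorization\/} of $\delta$ is an identity
$\delta(x)=D\,\Delta(x)\,\bar\Delta(\bx)$ in which
$$
D\in1+t\,\rs[[t]],\qquad \Delta(x)\in1+xt\,\rs[x][[t]],\qquad
\bar\Delta(\bx)\in1+\bx t\,\rs[\bx][[t]].
$$
A {\em bridge\/} is a non-empty walk from the origin that stops at its first
return to $\cal H$. Let $B(\bx)\in t\,\zs[\bx][[t]]$ count bridges by length
and final abscissa. The next statement combines Theorem~4 and Proposition~5
of~\cite{BMS} with the case of their Lemma~3 on which these results depend.

\begin{Theorem}[Bousquet-M\'elou and Schaeffer]\label{th-main}
The Laurent polynomial $\delta$ has exactly one canonical factorization. Its
three factors are algebraic, $\Delta(x)$ is a polynomial in $x$, and
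$\bar\Delta(\bx)$ is a polynomial in $\bx$. Moreover,
$$
S(x,y)=\frac{\sqrt{D\bar\Delta(\bx)}}{K(x,y)},\qquad
S_0(x)=\frac1{\sqrt{\Delta(x)}},\qquad
B(\bx)=1-\sqrt{D\bar\Delta(\bx)},
$$
so that these three series are algebraic as well.
\end{Theorem}

\subsection{Proofs}\label{sec-proofs}

\subsubsection{The product identity}\label{sec-product}

\begin{Lemma}\label{lem-product}
We have $S(x,1)\,S(x,-1)=S_0(x)^2$.
\end{Lemma}
{\bf Proof.} Let $Y\in t\,\zs[x,\bx][[t]]$ count the walks that start at the
origin, have positive ordinate afterwards, and end at ordinate $1$. We shall
not need its value.

Take a walk on the slit plane that ends at ordinate $j\ge1$. Since it cannot
skip a level, it has a last vertex at ordinate $j-1$, and remains above this
level from then on. Cut it at that vertex. The first piece is counted by
$S_{j-1}$ and the second, after translation, by $Y$. Conversely, any two such
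pieces may be glued, because the added vertices have positive ordinate and so
miss $\cal H$. Thus $S_j=S_{j-1}Y$, and by symmetry
\begin{equation}\label{geometric}
S_j=S_0\,Y^{|j|}\qquad(j\in\zs).
\end{equation}
Summing over $j$, without and with the sign $(-1)^j$, we find
$$
S(x,1)=S_0\,\frac{1+Y}{1-Y},\qquad S(x,-1)=S_0\,\frac{1-Y}{1+Y},
$$
and $Y$ cancels from the product.\cqfd

\subsubsection{Reading off the factorization}\label{sec-factor}

Appending a step to a walk on the slit plane produces either a non-empty walk
on the slit plane or a bridge, and each of these is produced once. Hence
$(1-K)S=(S-1)+B$. With $R(\bx)=1-B(\bx)$, this is the functional equation
of~\cite{BMS}:
\begin{equation}\label{functional}
K(x,y)\,S(x,y)=R(\bx).
\end{equation}
Its right-hand side does not involve $y$. We multiply the equation at $y=1$ by
the equation at $y=-1$, and Lemma~\ref{lem-product} gives
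\begin{equation}\label{key}
\delta(x)\,S_0(x)^2=R(\bx)^2 .
\end{equation}
A non-empty walk counted by $S_0$ ends at a positive abscissa, so
$S_0\in1+xt\,\zs[x][[t]]$. Also, $R\in1+t\,\zs[\bx][[t]]$.
Therefore~\eqref{key} says that
$$
D=R(0)^2,\qquad \Delta(x)=S_0(x)^{-2},\qquad
\bar\Delta(\bx)=R(\bx)^2/R(0)^2
$$
form a canonical factorization of $\delta$. By these definitions
and~\eqref{functional}, the three formulas of Theorem~\ref{th-main} hold for
this factorization.

If $(D_1,\Delta_1,\bar\Delta_1)$ is another canonical factorization, then
$\Delta_1/\Delta=D\bar\Delta/(D_1\bar\Delta_1)$ belongs both to
$1+xt\,\rs[x][[t]]$ and to $\rs[\bx][[t]]$, and thus equals $1$. Setting
$\bx=0$ in $D_1\bar\Delta_1=D\bar\Delta$ gives $D_1=D$, so the two
factorizations coincide.

\subsubsection{Algebraicity}\label{sec-alg}

Choose $m$ so that all exponents of $x$ in $\delta$ lie in $[-m,m]$. Then
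$\Delta=\delta R^{-2}$ has no exponent above $m$, and
$D\bar\Delta=\delta S_0^2$ has no exponent below $-m$. Consequently,
$$
x^m\delta(x)=\Delta(x)\cdot x^mD\bar\Delta(\bx)
$$
is a product of two {\em polynomials\/} in $x$ over the field $\qs((t))$. As
$\Delta(0)=1$, the first is a product of terms $1-x/X$, where each $X$ is a
root of $x^m\delta$ in an algebraic closure of this field. But $x^m\delta$ is
a non-zero element of $\qs[t][x]$, so all its roots are algebraic over
$\qs(t)$. Hence so are the coefficients of $\Delta$, and by division those of
$D\bar\Delta$, among which is $D$. This ends the proof of
Theorem~\ref{th-main}.\cqfd

\subsubsection{Proof of Theorem~\ref{th-square}}\label{sec-square}

Here $\delta(x)=(1-t(x+\bx+2))(1-t(x+\bx-2))$. The series
$$
p=p(t)=\frac{1-2t+\sqrt{1-4t}}2=\left(\frac{1+\sqrt{1-4t}}2\right)^2
$$
satisfies $p+t^2/p=1-2t$, which means that
\begin{equation}\label{quadratic}
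1-t(x+\bx+2)=(1-tx/p)(p-t\bx).
\end{equation}
Replacing $(t,x)$ by $(-t,-x)$ splits the other factor of $\delta$. With
$q=p(-t)$, the uniqueness of the canonical factorization gives
\begin{equation}\label{square-factors}
\Delta(x)=(1-tx/p)(1-tx/q),\qquad R(\bx)^2=(p-t\bx)(q-t\bx).
\end{equation}
The expression of $S=R/K$ follows. So does that of $S(1,1)$, since
$2(p-t)=\sqrt{1-4t}\,(1+\sqrt{1-4t})$ and $2(q-t)=1+\sqrt{1+4t}$.

For the degree, note that $S$ and $R$ generate the same extension of
$\qs(x,y,t)$. The series $R^2$ lies in the biquadratic extension
$\mathbb F=\qs(x,y,t,\sqrt{1-4t},\sqrt{1+4t})$. It generates $\mathbb F$,
because the four choices of signs for the radicals give four distinct values
to its coefficient $-t(p+q)$. As a polynomial in $\bx$, it has simple roots,
so it is not a square in $\mathbb F$. Hence $R$ has degree $8$.

For the asymptotics, we use, as in~\cite{BMS}, the transfer theorem of
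Flajolet and Odlyzko (see~\cite{FO} and \cite[Theorem~VI.5]{FS}), in the
following form. If $F$ is analytic in
$\Omega=\cs\setminus\{t\in\rs:|t|\ge1/4\}$, and $F(t)=O(|1-16t^2|^{-1/4})$ as
$t\to\pm1/4$ in $\Omega$, then the coefficient of $t^n$ in $F$ is
$O(4^nn^{-3/4})$. The expression of $S(1,1)$ shows that this applies to
$F=S(1,1)-c\,(1-4t)^{-3/4}$, with $c=\frac12\sqrt{1+\sqrt2}$. The coefficient
of $t^n$ in $(1-4t)^{-3/4}$ is equivalent to $4^nn^{-1/4}/\Gamma(3/4)$, and
the estimate of $a(n)$ follows.\cqfd

\subsubsection{Proof of Theorem~\ref{th-diag}}

Now $\delta(x)=1-4t^2(x^2+\bx^2+2)$ is the left-hand side
of~\eqref{quadratic}, with $(t,x)$ replaced by $(4t^2,x^2)$. Thus
$R(\bx)^2=p(4t^2)-4t^2\bx^2$, which yields $S(x,y)$ and $S(1,1)$. The series
$R^2$ generates $\qs(x,y,t,\sqrt{1-16t^2})$ and has simple roots in $\bx$, so
$R$ has degree $4$. The transfer theorem applies as above, with
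$c=2^{-1/4}$.\cqfd

\subsection{Weighted and asymmetric steps}

Sections~\ref{sec-product}--\ref{sec-alg} remain valid if the steps carry
indeterminate weights, equal for $(i,j)$ and $(i,-j)$, which we adjoin to the
coefficients. For instance, give a weight $v$ to the vertical steps of the
square lattice. Then~\eqref{square-factors} holds with
$p(t)=\frac12\big(1-2tv+\sqrt{(1-2tv)^2-4t^2}\,\big)$, and this is Theorem~6
of~\cite{BMS}.

Bousquet-M\'elou~\cite{BM} showed that algebraicity does not require the
symmetry condition. Our proof adapts to this case, with
$\delta=(1-tA_0)^2-4t^2A_1A_{-1}$. Only~\eqref{key} has to be checked again.
If $A_1A_{-1}=0$, the coefficient of $y^0$ in~\eqref{functional} reads
$(1-tA_0)S_0=R$, and we are done. Otherwise, let $M$ count the walks from the
origin that end on the $x$-axis and never go below it. Listing the steps in
reverse order shows that $M$ also counts those that never go above it.
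Hence~\eqref{geometric} becomes $S_{\pm j}=S_0\,(tA_{\pm1}M)^j$ for $j\ge0$.
Take $\eta$, algebraic over $\qs(x)$, such that $\eta^2=A_{-1}/A_1$, and let
$Z=t\eta A_1M$. Then
$$
S(x,\pm\eta)=S_0\,\frac{1\pm Z}{1\mp Z}
\qquad\hbox{and}\qquad K(x,\eta)K(x,-\eta)=\delta(x),
$$
so it suffices to use $y=\pm\eta$ in place of $y=\pm1$.

\section{Walks with a given endpoint}\label{sec-endpoint}

We return to the hypotheses of Theorem~\ref{th-main}, and consider the series
$S_{i,j}=\sum_na_{i,j}(n)t^n$.

\subsection{The ordinary square lattice}

The two series that Roques had guessed can be read off at once. The
coefficient of $x$ in $S_0=\Delta^{-1/2}$ is $S_{1,0}=(t/p+t/q)/2$,
by~\eqref{square-factors}. The coefficient of $x^0y^0$ in~\eqref{functional}
gives
$$
1-tS_{1,0}-2tS_{0,1}=\sqrt{pq}=\frac{(1+\sqrt{1-4t})(1+\sqrt{1+4t})}4 .
$$
Writing $C_n=\frac1{n+1}\binom{2n}n$, we conclude that
$$
S_{1,0}=\frac{2-\sqrt{1-4t}-\sqrt{1+4t}}{4t}=\sum_{n\ge0}C_{2n+1}t^{2n+1},
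\qquad
S_{0,1}=\frac{1-\sqrt{1-16t^2}}{8t}=\sum_{n\ge0}4^nC_nt^{2n+1}.
$$
Kenyon's probability is the value of $S_{0,1}$ at $t=1/4$.

\subsection{The general case}

We assume $A_1\ne0$, since otherwise the walks never leave the $x$-axis. Let
$\qs_A\subset\cs((t))$ be the field generated over $\qs(t)$ by $\sqrt D$, the
coefficients of the polynomials $\Delta$ and $\bar\Delta$, the roots $\alpha$
of $A_1$, and the series $\sqrt{\Delta(\alpha)}$. By Theorem~\ref{th-main}, it
is a finite extension of $\qs(t)$. For $j\ge0$, let
$$
f_j^+=\sum_{0\le 2k\le j}\binom j{2k}\delta^k(1-tA_0)^{j-2k},\qquad
f_j^-=\sum_{0\le 2k<j}\binom j{2k+1}\delta^k(1-tA_0)^{j-2k-1},
$$
so that $(1-tA_0-\sqrt\delta)^j=f_j^+-f_j^-\sqrt\delta$. Write
$S_j=S_j^++S_j^-$, where $S_j^-$ collects the terms with a negative exponent
of $x$. The following result is Theorem~10 of~\cite{BMS}.

\begin{Theorem}[Bousquet-M\'elou and Schaeffer]\label{th-endpoint}
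For each $j\ge0$, there is a Laurent polynomial $g_j\in\qs_A[x,\bx]$ such that
$$
S_j^+=\frac{f_j^+/\sqrt{\Delta(x)}-g_j}{(2tA_1)^j},\qquad
S_j^-=\frac{g_j-f_j^-\sqrt{D\bar\Delta(\bx)}}{(2tA_1)^j}.
$$
For all $(i,j)\in\zs^2$, the series $S_{i,j}$ lies in $\qs_A$, and is
therefore algebraic.
\end{Theorem}

\subsection{Proof of Theorem~\ref{th-endpoint}}

As in~\cite{BMS}, we expand at the roots of $A_1$. A single partial fraction
decomposition replaces their inductive extraction procedure.

By~\eqref{geometric} and~\eqref{key}, the coefficient of $y^0$
in~\eqref{functional} reads $(1-tA_0-2tA_1Y)S_0=R=S_0\sqrt\delta$. Thus
$2tA_1Y=1-tA_0-\sqrt\delta$, and $(2tA_1)^jS_j=f_j^+S_0-f_j^-R$. We may
therefore define
\begin{equation}\label{g-def}
g_j=f_j^+S_0-(2tA_1)^jS_j^+=f_j^-R+(2tA_1)^jS_j^- .
\end{equation}
The exponents of $x$ are bounded from below in the first expression, and from
above in the second. Hence $g_j$ is a Laurent polynomial in $x$ over
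$\qs[[t]]$, and it satisfies the two formulas of the theorem. To locate its
coefficients, consider $h=g_j/(2tA_1)^j$. This is a rational function of $x$
over $\cs((t))$, whose finite poles are among $0$ and the roots of $A_1$.

Let $\alpha$ be one of these points. Expanding each coefficient of $t^n$ in
powers of $x-\alpha$ embeds the ring $\cs[x][[t]]$ into
$\cs[[t]][[x-\alpha]]$. So~\eqref{g-def}, once cleared of negative powers of
$x$, gives the expansion of $h$ at $\alpha$:
\begin{equation}\label{at-alpha}
h=\frac{f_j^+S_0}{(2tA_1)^j}-S_j^+ .
\end{equation}
The first term has its coefficients in $\qs_A$, by the binomial expansion of
$S_0=\Delta(\alpha)^{-1/2}\big(\Delta(x)/\Delta(\alpha)\big)^{-1/2}$. The
second contains no negative power of $x-\alpha$. Hence the polar part of $h$
at $\alpha$ has its coefficients in $\qs_A$.

Similarly, the expansion of $h$ in powers of $\bx$ is
\begin{equation}\label{at-infinity}
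h=\frac{f_j^-\sqrt D\sqrt{\bar\Delta(\bx)}}{(2tA_1)^j}+S_j^- .
\end{equation}
The first term has its coefficients in $\qs_A$, and the second contains only
negative powers of $x$. Hence the polynomial part of $h$ has its coefficients
in $\qs_A$.

A rational function is the sum of its polynomial part and its polar parts. So
$h\in\qs_A(x)$, and $g_j\in\qs_A[x,\bx]$. Finally, \eqref{at-alpha} with
$\alpha=0$ and~\eqref{at-infinity} show that all coefficients of $S_j^+$ and
$S_j^-$ lie in $\qs_A$. Negative ordinates follow from
$S_{i,-j}=S_{i,j}$.\cqfd

\end{document}
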